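\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}\newcommand{\sD}{\mathsf D}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}\newcommand{\ov}{\overline}
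\newcommand{\cHom}{\mathcal{H}om}\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sol}{Sol}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Formal invariants of the irregularity complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any holonomic $\cD$-module and any hypersurface, we show that the formal completion along a submanifold of the hypersurface determines the class in algebraic $K$-theory of the irregularity complex on a dense Zariski open subset of this submanifold. Over a punctured line, no further additive invariant is determined. The complex itself is not determined, even for a good meromorphic flat bundle, contrary to a statement of C.~Sabbah. We prove that this statement holds for all bundles with prescribed exponential factors if and only if the braid monodromy group of these factors is cyclic.
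\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Statement of the results}
Let $D$ be a hypersurface in a complex manifold $X$ and let $\cM$ be a holonomic $\cD_X$-module. The irregularity complexes of Mebkhout \cite{Meb90} are the constructible complexes
\[
\Irr_D\cM=R\Gamma_D\DR\cM(*D),\qquad \Irr^*_D\cM=(\Sol\cM(*D))_{|D},
\]
where $\DR$ and $\Sol$ start in degree zero. Let $Z$ be a connected, locally closed complex submanifold of $X$ contained in $D$. We ask how much of the restriction of these complexes to $Z$ is determined by the formal completion $\cM_{\wh Z}=\cO_{\wh Z}\otimes_{\cO_X}\cM$, regarded as a module over $\cD_{\wh Z}=\cO_{\wh Z}\otimes_{\cO_X}\cD_X$.

Suppose for a moment that $D$ has normal crossings and smooth components $D_i$, that $\cM$ is a good meromorphic flat bundle, and that $Z$ lies in a stratum $D_I^\circ=\bigcap_{i\in I}D_i\smallsetminus\bigcup_{j\notin I}D_j$. Along this stratum $\cM$ has a \emph{split model} $\cM^\circ$, with the same formal completion and trivial Stokes data \cite[Prop.\,1.1]{Sab17}. In answer to a question of Teyssier, \cite[Th.\,1.2]{Sab17} asserts that
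\begin{equation}\label{eq:S}
(\Irr_D\cM)_{|Z}\simeq(\Irr_D\cM^\circ)_{|Z},
\end{equation}
and similarly for $\Irr_D^*$. This can fail, already for the dimensions of the stalks.

\begin{example}\label{ex}
Near the origin of $\CC^2$, set $D=\{xy=0\}$, $\psi=1/(x^2y)$ and $w=1/(xy)$. Let $\cM$ be the flat bundle whose horizontal sections are the solutions of
\[
df_1=f_1\,d\psi+f_2\,dw/w,\qquad df_2=f_2\,d(\psi+w).
\]
A basis of solutions is $(e^\psi,0)$, $(e^\psi\int^we^s\,ds/s,\ e^{\psi+w})$. Replacing $f_1$ with $f_1-f_2\sum_{n\geq0}n!\,(xy)^{n+1}$ makes the system diagonal. Hence $\cM$ is good, and $\cM^\circ$ is the diagonal system with solutions $e^\psi$ and $e^{\psi+w}$.

On the torus of directions $(\theta_x,\theta_y)$ at the origin, a nonzero solution of either system has moderate growth exactly outside the closed annulus $\cos(2\theta_x+\theta_y)\geq0$. The stalk of $\Irr_D[1]$ at the origin is therefore the cohomology of this annulus with coefficients in the local system of solutions \cite[Prop.\,3.1]{Sab17}. Along the core $(\theta,-2\theta)$ of the annulus, $w$ turns once around $0$. The monodromy is thus unipotent and nontrivial for $\cM$, and trivial for $\cM^\circ$. For $j=1,2$ we find
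\[
\dim(\cH^j\Irr_D\cM)_0=1,\qquad\dim(\cH^j\Irr_D\cM^\circ)_0=2.
\]
\end{example}

Our first result is that \eqref{eq:S} becomes true in algebraic $K$-theory, where neither goodness nor normal crossings are needed. For a finite polyhedron $B$, set
\[
K^0_\CC(B)=[B,\ZZ\times BGL(\CC)^+],
\]
where $GL(\CC)$ has the discrete topology. A local system on $B$ has a class in this group. So does a bounded complex $\cF$ whose cohomology sheaves are local systems, namely $\sum(-1)^j[\cH^j\cF]$. We say that two complexes are \emph{$K$-equivalent} on a manifold if their cohomology sheaves are local systems there, and their pullbacks by every continuous map from a finite polyhedron have the same class.

\begin{theorem}\label{th:K}
Let $D$ be any hypersurface, and let $\cM,\cM'$ be holonomic $\cD_X$-modules such that $\cM_{\wh Z}\simeq\cM'_{\wh Z}$. There is a nowhere dense closed analytic subset $Z_1\subset Z$ such that $\Irr_D\cM$ and $\Irr_D\cM'$ are $K$-equivalent on $Z\smallsetminus Z_1$, and so are $\Irr^*_D\cM$ and $\Irr^*_D\cM'$.

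If $\cM,\cM'$ are good meromorphic flat bundles and $Z$ is open in $D_I^\circ$, one can take $Z_1=\varnothing$.
\end{theorem}

Applying the theorem again to the smooth pieces of $Z_1$, one obtains $K$-equivalence on every stratum of a stratification of $Z$. In particular, the Cheeger--Simons classes of the virtual flat bundle $\sum(-1)^j\cH^j\Irr_D\cM$ on these strata are the same for $\cM$ and $\cM'$. Since $K_\CC^0(S^1)=\ZZ\times\CC^*$ by rank and determinant, and since $\pi_1(Z\smallsetminus Z_1)\to\pi_1(Z)$ is onto, we also get the following.

\begin{corollary}\label{cor:det}
If moreover $\Irr_D\cM$ and $\Irr_D\cM'$ have locally constant cohomology on $Z$, they have the same virtual rank, and their determinants $\bigotimes_j(\det\cH^j)^{(-1)^j}$ are isomorphic on all of $Z$. The same holds for $\Irr_D^*$.\qed
\end{corollary}

The assertion on ranks is not new, since local Euler characteristics are governed by the characteristic cycle; see \cite{HT22,KT25} for formulas in terms of formal data. Over a punctured line, the corollary is optimal.

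\begin{theorem}\label{th:opt}
Let $C\subset\CC$ be finite, and set $Z=\CC\smallsetminus C$ and $D=Z\times\{0\}\subset Z\times\CC$. An element of the Grothendieck group of local systems on $Z$ has rank zero and trivial determinant if and only if it is equal to
\[
[\cH^1\Irr_D\cM]-[\cH^1\Irr_D\cM']
\]
for two germs along $D$ of meromorphic flat bundles, with $\cM_{\wh D}\simeq\cM'_{\wh D}$, whose irregularity complexes are local systems placed in degree one.
\end{theorem}

We do not know whether the $K$-theory class is the only additive formal invariant for other manifolds $Z$.

Lastly, we determine when \eqref{eq:S} itself is true. As one travels around $Z$, the exponential factors, among which we always count $0$, describe braids. For a good system $\Sigma$ of exponential factors, these braids form a group $\Br(\Sigma,Z)$, defined in Section~\ref{ss:braid}. We denote by $\Sigma^*$ the subsystem consisting of $0$ and of the factors having a pole along every $D_i$ with $i\in I$.

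\begin{theorem}\label{th:crit}
Assume that $D$ has normal crossings and smooth components. Let $Z$ be a point or a connected open subset of $D_I^\circ$, and let $\Sigma$ be a good system of exponential factors along $Z$. The following are equivalent.
\begin{enumerate}
\item Every germ $\cM$ along $Z$ of good meromorphic flat bundle with exponential factors in $\Sigma$ satisfies \eqref{eq:S}.
\item The group $\Br(\Sigma,Z)$ is cyclic.
\end{enumerate}
The same holds for $\Irr^*_D$, with $\Br(\Sigma^*,Z)$ in the second condition.
\end{theorem}

If $Z$ is a point, the second condition means that the pole divisors of all differences of exponential factors are proportional. It is always fulfilled if $Z=D$ is smooth and compact.

The step of \cite{Sab17} which fails is in \S2.7 of that paper, where a Stokes structure along a stratum is identified with a Stokes structure on one fibre together with an action of the fundamental group by automorphisms. This leaves out the action of braids on Stokes data, which is familiar from isomonodromic deformations (see \cite{Boa14}). The results of \cite{Sab17} that we use do not depend on this step.

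The proof of Theorem \ref{th:K} combines Kedlaya's resolution of turning points \cite{Ked21} with Efimov's computation of the $K$-theory of categories of sheaves \cite{Efi24}. The idea that the $K$-theory class of a direct image can be computed locally on the source comes from \cite{DWW03} and \cite{Bei07}.

\section{Stokes filtrations and the irregularity complex}\label{sec:stokes}
In this section, $D$ and $Z$ are as in Theorem \ref{th:crit}.

\subsection{Notation}
Let $\varpi:\wt X\to X$ be the real oriented blowing-up of the components of $D$, and set $Y=\varpi^{-1}(Z)$. After a choice of Hermitian metrics, a point $y\in Y$ is a normal vector to $D_I^\circ$ all of whose components have norm one. Multiplication by $e^{it}$ defines a flow $y\mapsto t\cdot y$, and $\varpi:Y\to Z$ factors through the circle bundle $q:Y\to T=Y/S^1$.

We write $\cE^\varphi$ for the flat bundle of rank one with horizontal section $e^\varphi$. A \emph{good system of exponential factors} is a finite covering $\Sigma\to Y$ whose local sections form a set $\Phi\ni0$ of ramified meromorphic functions, taken modulo holomorphic ones, such that every nonzero difference has the form
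\[
\eta=\varphi-\psi=u\prod_{i\in I}x_i^{-m_i},\qquad m_i\in\mathbb Q_{\geq0},\quad u\text{ a unit}.
\]
Here $x_i$ is a local equation of $D_i$. The \emph{level} of $\eta$ is $k_\eta=\sum m_i>0$. Its \emph{leading part} is
\[
c_\eta(y)=\lim_{r\to0^+}r^{k_\eta}\eta(\xi(r))\in\CC^*,
\]
where $\xi$ is an arc with initial velocity $y$. Thus $c_\eta(t\cdot y)=e^{-ik_\eta t}c_\eta(y)$. We write $\psi\leq_y\varphi$ if $\psi=\varphi$ or $\re c_{\psi-\varphi}(y)<0$. By goodness, the pole divisors of the elements of $\Phi$ are totally ordered. If that of $\psi$ is strictly larger than that of $\varphi$, then $c_{\psi-\varphi}=c_\psi$.

\subsection{The Riemann--Hilbert correspondence}
A Stokes filtration of a local system $\cL$ on $Y$ is a family of subsheaves $\cL_{\leq\varphi}$ which locally admits a \emph{splitting}, that is, a decomposition $\cL=\bigoplus\cL_\varphi$ with $\cL_{\leq\varphi,y}=\bigoplus_{\psi\leq_y\varphi}\cL_{\psi,y}$. In terms of splittings, a morphism is filtered when its component from $\varphi$ to $\psi$ vanishes wherever $\psi\not\leq\varphi$. The graded object $\gr\cL=\bigoplus\gr_\varphi\cL$ is again Stokes-filtered.

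Germs along $Z$ of good meromorphic flat bundles with exponential factors in $\Sigma$ form a category equivalent to that of Stokes-filtered local systems on $Y$. If $\cM$ corresponds to $\cL$, then $\cM^\circ$ corresponds to $\gr\cL$. An isomorphism of formal completions along the stratum induces an isomorphism of the graded objects. See \cite[Th.\,4.11]{Moc11}, \cite[Th.\,12.16]{Sab13} and \cite[\S\S2.4--2.6]{Sab17}.

\subsection{The irregularity complexes}
Set $\cL^{>0}=\cL/\cL_{\leq0}$. In a splitting,
\[
\cL^{>0}=\bigoplus_{\varphi\neq0}(\cL_\varphi)_{\{\re c_\varphi\geq0\}},
\]
where the subscript means restriction followed by extension by zero. If $E$ is a union of components of $D$, let $\cL_E^{>0}\subset\cL^{>0}$ be the sum of the terms for which $\varphi$ has poles only along $E$. Let $\cL_{\prec0}\subset\cL$ be the sum of the $(\cL_\varphi)_{\{\re c_\varphi<0\}}$ for $\varphi\neq0$ in $\Sigma^*$. By the remark on pole divisors above, these subsheaves do not depend on the splitting and are functorial in $\cL$.

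\begin{lemma}\label{lem:irr}
If $Z\subset E$, then
\[
(\Irr_E\cM)_{|Z}\simeq R\varpi_*\cL_E^{>0}[-1],\qquad(\Irr_E^*\cM)_{|Z}\simeq R\varpi_*(\cL^\vee)_{\prec0}.
\]
\end{lemma}

\begin{proof}
For $E=D$ these are \cite[Prop.\,3.1 and Rem.\,3.2]{Sab17}. The second formula follows in general, since $\cM=\cM(*E)$.

For the first one, regard $\cL^{>0}$ as a sheaf on all of $\varpi^{-1}(D)$, namely the quotient of the horizontal sections by those of moderate growth. Then
\[
\Irr_E\cM=R\Gamma_E\Irr_D\cM=R\varpi_*R\Gamma_{\varpi^{-1}(E)}\cL^{>0}[-1].
\]
Near $y\in Y$, by the Hukuhara--Turrittin theorem \cite[Th.\,12.5]{Sab13}, $\cL^{>0}$ is a direct sum of constant sheaves on the closed sets
\[
C_\varphi=\Big\{\prod_{m_i>0}|x_i|=0,\ \cos\arg\varphi\geq0\Big\},\qquad\varphi=u\prod x_i^{-m_i}\neq0.
\]
If the poles of $\varphi$ lie in $E$, then $C_\varphi\subset\varpi^{-1}(E)$, and the summand is unchanged by $R\Gamma_{\varpi^{-1}(E)}$. Otherwise, if $y\in C_\varphi$, take $\arg\varphi$ as one of the angular coordinates. A small box around $y$ then meets both $C_\varphi$ and $C_\varphi\smallsetminus\varpi^{-1}(E)$ in contractible sets, so the summand contributes zero at $y$.
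\end{proof}

\subsection{The braid monodromy group}\label{ss:braid}
Let $Y'\to Y$ be the smallest connected Galois covering which trivializes $\Sigma$, let $G$ be its group, and let $\Phi$ be the set of sections of $\Sigma$ on $Y'$. The level $k_{\varphi-\psi}$ is an ultrametric distance on $\Phi$. A \emph{cluster} is a ball $v\subset\Phi$ with at least two elements. We denote its diameter by $k_v$, and call its maximal proper sub-balls its \emph{children}. (This is the fission tree of \cite{DRT22}.)

Let $\Conf_v$ be the space of injective maps from the set of children of $v$ to $\CC$, modulo translations. The leading parts define a map
\[
c=(c_v):Y'\longrightarrow\cC=\prod_v\Conf_v.
\]
Namely, if $\varphi$ and $\psi$ lie in distinct children of $v$, the difference of the positions of these children is $c_{\varphi-\psi}$. The group $G$ acts on $\cC$, and so does $\RR$, through multiplication by $e^{-ik_vt}$ on $\Conf_v$. These actions commute and $c$ is equivariant. We set
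\[
\Br(\Sigma,Z)=c_*\pi_1(Y')\subset\pi_1(\cC).
\]
This is a subgroup of a product of pure braid groups.

If $Z$ is a point, then $c_v(\theta)=e^{-i\langle m_v,\theta\rangle}c_v(0)$, where $m_v$ is the multi-order of the differences between children of $v$. So $\Br(\Sigma,Z)$ is free abelian, of rank equal to that of the family $(m_v)$. If $Z=D$ is smooth and compact, every quotient $\eta^a/\eta'^{a'}$ of two differences, with integers $a,a'$ such that $ak_\eta=a'k_{\eta'}$, restricts to a holomorphic function on a finite covering of $D$, hence to a constant. Then $c$ factors through $\CC^*$ and the group is cyclic. This justifies the comments made after Theorem \ref{th:crit}.

\section{Proof of Theorem \ref{th:K}}
We use the notation of the appendix. It attaches a class in $K^0_\CC(B)$, additive in distinguished triangles, to every compact object of the derived category $\sD(\CC_B)$.

\subsubsection*{The case of a stratum}
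\begin{proposition}\label{prop:stratum}
Assume that $D$ has normal crossings and smooth components. Let $E$ be a union of components of $D$, and let $S\subset E$ be a connected component of a stratum $D_I^\circ$. Let $g:\ov S\to V$ be a proper holomorphic map to a complex manifold, which is a submersion on each stratum contained in $\ov S$. Let $\cN,\cN'$ be good meromorphic flat bundles on $(X,D)$ with $\cN_{\wh S}\simeq\cN'_{\wh S}$.

Then, for every continuous map $B\to V$ from a finite polyhedron, the pullbacks of
\[
R(g_{|S})_!(\Irr_E\cN)_{|S}\quad\text{and}\quad R(g_{|S})_!(\Irr_E\cN')_{|S}
\]
are compact objects with the same class in $K^0_\CC(B)$. The same holds for $\Irr_E^*$.
\end{proposition}

\begin{proof}
Let $j$ be the open inclusion of $Y=\varpi^{-1}(S)$ in $\ov Y=\varpi^{-1}(\ov S)$, and let $f=g\circ\varpi:\ov Y\to V$, which is proper. Let $\cL,\cL'$ be the Stokes-filtered local systems of $\cN,\cN'$ on $Y$. We are given a graded isomorphism $\gamma:\gr\cL\to\gr\cL'$. Consider the following sheaves on $\ov Y$:
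\[
\cA=j_*\cEnd_{\rm filt}(\cL),\quad\ov\cA=j_*\cEnd_{\rm graded}(\gr\cL),\quad\cP=j_*\cHom_{\rm filt}(\cL,\cL'),\quad\cF=j_!\cL_E^{>0}.
\]
Grading defines a morphism of algebras $\cA\to\ov\cA$. The sheaf $\cP$ is a right $\cA$-module and $\cF$ is a left one. We check the three hypotheses of Lemma \ref{lem:twist}.

By the Hukuhara--Turrittin theorem applied at $y\in\ov Y$, this point has a basis of neighbourhoods $U$ such that $U\cap Y$ is contractible and both Stokes filtrations split on $U\cap Y$. For such a $U$,
\[
\cA(U)=\bigoplus_{\psi\leq\varphi\text{ on }U\cap Y}\Hom(\cL_\varphi,\cL_\psi).
\]
The partial order occurring here is independent of $U$ when $U$ is small. Hence $\cA_y$ is a block triangular algebra with diagonal $\ov\cA_y$. By additivity, $K(\cA_y)\to K(\ov\cA_y)$ is an equivalence. This is hypothesis (a).

The splittings lift $\gamma$ to a filtered isomorphism on $U\cap Y$, which is a basis of $\cP$ on $U$. Two such lifts differ by a unit of $\cA$ with image $1$ in $\ov\cA$. This proves (b). It also shows that the evaluation map $\cP\otimes_\cA\cF\to j_!\cL_E'^{>0}$ is an isomorphism.

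For (c), let $D^\circ_{I\sqcup I'}$ be the stratum containing $\varpi(y)$. By the assumption on $g$, there are local coordinates $((x_i)_{i\in I'},w,z)$ on $\ov S$ in which $g=z$. Writing $x_i=\rho_ie^{i\theta_i}$, we get coordinates
\[
(\theta_i)_{i\in I},\quad(\rho_i,\theta_i)_{i\in I'},\quad w,\quad z
\]
on $\ov Y$. Near $y$, the sheaf $\cF$ is a direct sum of constant sheaves on sets of the form
\[
\{\rho_i>0\text{ for }i\in I',\ \cos\arg\varphi\geq0\},
\]
where $\varphi$ is an exponential factor of $\cN$ at $y$ having a pole along $D_{i_o}$ for some $i_o\in I$. On $\ov Y$, the function $\arg\varphi$ is the sum of $-\sum_{i\in I}m_i\theta_i$ and of a continuous function of the other coordinates, and $m_{i_o}\neq0$. We can thus replace $\theta_{i_o}$ with $\arg\varphi$. In the new topological chart the summand does not depend on $z$, as required.

These properties persist after pullback to $\ov Y\times_VB$, which is compact, metrizable and of finite dimension. Lemma \ref{lem:twist}, proper base change and Lemma \ref{lem:irr} give the result for $\Irr_E$. For $\Irr_E^*$, one argues in the same way with the dual local systems and $\cF=j_!(\cL^\vee)_{\prec0}$.
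\end{proof}

The last assertion of Theorem \ref{th:K} follows: shrink $X$ so that $Z$ is a closed stratum, and take $E=D$ and $g=\mathrm{id}_Z$. The cohomology sheaves are locally constant in this case \cite[\S1]{Sab17}.

\subsubsection*{The general case}
We shrink $X$ so that $Z$ is closed. Choose closed analytic subsets
\[
X=X_0\supset X_1\supset\dots\supset X_N=D
\]
such that each $X_a\smallsetminus X_{a+1}$ is smooth and of pure dimension, and such that the derived inverse images of $\cM$ and $\cM'$ on it have $\cO$-coherent cohomology. Then $\cM(*D)$ is an iterated extension of the complexes $(R\Gamma_{[X_a]}\cM)(*X_{a+1})$ for $a<N$, and similarly for $\cM'$.

Fix $a$. By resolution of singularities, there is a proper map $\pi:X'\to X$ from a manifold such that $D'=\pi^{-1}(X_{a+1})$ is a divisor with normal crossings and smooth components, $\pi$ maps $X'\smallsetminus D'$ isomorphically onto $X_a\smallsetminus X_{a+1}$, and $\pi^{-1}(Z)$ is a union of components of $D'$. The hypersurface $E=\pi^{-1}(D)$ is also a union of components of $D'$. The modules
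\[
\cN_j=(\cH^jL\pi^*\cM)(*D'),\qquad\cN'_j=(\cH^jL\pi^*\cM')(*D')
\]
are meromorphic flat bundles. Their formation commutes with further modifications which are isomorphisms away from $D'$. By Kedlaya's theorem, in its global form for complex analytic spaces \cite{Ked21}, a meromorphic flat bundle becomes good after such a proper modification. We can therefore assume that all the $\cN_j$ and $\cN_j'$ are good.

By the projection formula, $(R\Gamma_{[X_a]}\cM)(*X_{a+1})$ is a shift of $\pi_+((L\pi^*\cM)(*D'))$. The functors $\DR$ and $\Sol$ commute with proper direct images, up to shifts depending only on dimensions. Consequently, over a relatively compact open subset of $Z$, the complex $(\Irr_D\cM)_{|Z}$ is a finite iterated extension of shifts of the complexes
\begin{equation}\label{eq:pieces}
R(\pi_{|S})_!(\Irr_E\cN_j)_{|S},
\end{equation}
where $a$ and $j$ vary and $S$ runs through the components of the strata of $D'$ contained in $\pi^{-1}(Z)$. The same holds for $\cM'$, with the same shifts, and for $\Irr^*$.

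For such an $S$ we have $(\cN_j)_{\wh S}\simeq(\cN'_j)_{\wh S}$. Indeed, $\pi$ induces a morphism $\pi^{-1}\cO_{\wh Z}\to\cO_{\wh S}$, and the flatness of formal completions gives
\[
(\cN_j)_{\wh S}=\cH^j\Big(\big(\cO_{\wh S}(*D')\otimes_{\pi^{-1}\cO_X}\pi^{-1}\cD_X\big)\otimes^L_{\pi^{-1}\cD_{\wh Z}}\pi^{-1}\cM_{\wh Z}\Big).
\]
Let $Z_1$ be the union of the sets of critical values of all the maps $\ov S\to Z$. It is closed and analytic by properness, and nowhere dense by Sard's theorem. We enlarge it so that the irregularity complexes of $\cM$ and $\cM'$ have locally constant cohomology on $Z\smallsetminus Z_1$. Over $Z\smallsetminus Z_1$, Proposition \ref{prop:stratum} applies to each complex \eqref{eq:pieces}. We conclude by additivity.\qed

\section{Proof of Theorem \ref{th:opt}}
Let $R$ be the set of differences considered in the theorem. It is a subgroup, as one sees by taking direct sums and exchanging $\cM$ with $\cM'$. By Corollary \ref{cor:det}, its elements have rank zero and trivial determinant.

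Let $(z,x)$ be the coordinates on $Z\times\CC$. For $c\in C$ and $\lambda\in\CC^*$, let $L_{c,\lambda}$ be the restriction to $Z$ of the rank one local system on $\CC\smallsetminus\{c\}$ with monodromy $\lambda$. We prove two congruences modulo $R$.

\subsubsection*{Every local system $V$ is congruent to an integral combination of $\CC_Z$ and the $L_{c,\lambda}$}
Let $N$ be a regular holonomic algebraic $\cD$-module on the affine line whose restriction to $Z$ is the flat bundle attached to $V$. Let ${}^FN$ be its Fourier transform, on the line with coordinate $\tau=1/x$. We normalize it so that $N$ is the direct image of ${}^FN\otimes\cE^{z\tau}$ by the projection $p:(z,\tau)\mapsto z$. By the stationary phase formula \cite{Mal91}, ${}^FN$ is formally isomorphic at $x=0$ to $\bigoplus_{c\in C}\cE^{-c/x}\otimes\mathcal R_c$, where the $\mathcal R_c$ are regular.

Let $\cM$ be the meromorphic extension of ${}^FN\otimes\cE^{z\tau}$ to $Z\times\mathbb P^1$. Along $D$ it is good, and formally isomorphic to
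\[
\cM'=\bigoplus_{c\in C}\cE^{(z-c)/x}\otimes\mathcal R_c.
\]
The summand of index $c$ is good over $\CC\smallsetminus\{c\}$, so $\cH^1\Irr_D\cM'$ is an iterated extension of local systems $L_{c,\lambda}$. On the other hand, let $j$ be the inclusion of the complement of $D$, and apply $Rp_*$ to the triangle
\[
\Irr_D\cM\longrightarrow\DR\cM\longrightarrow Rj_*j^{-1}\DR\cM\xrightarrow{+1}.
\]
The middle term gives $V[-1]$. The last one gives a constant complex: since $e^{z\tau}$ is an invertible holomorphic function away from $D$, the complex $j^{-1}\DR\cM$ is a pullback from the $\tau$-line. Hence $[\cH^1\Irr_D\cM]-[V]$ is a multiple of $[\CC_Z]$, which proves the claim.

\subsubsection*{We have $[L_{c,\lambda}]+[L_{c,\mu}]\equiv[L_{c,\lambda\mu}]+[\CC_Z]$}
Write $\lambda=e^{2\pi i\alpha}$ and $\mu=e^{2\pi i\beta}$. Let $\cN_{\alpha,\beta}$ be the flat bundle near $s=\infty$ whose horizontal sections are the solutions of the Bessel equation
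\[
(s\partial_s-\alpha)(s\partial_s-\beta)u=su.
\]
Its monodromy has eigenvalues $\lambda$ and $\mu$. Its formal solutions begin with $e^{\pm2\sqrt s}s^{(\alpha+\beta)/2-1/4}$, so its formal type depends only on $\alpha+\beta$.

Let $\cM_{\alpha,\beta}$ be its pullback by $s=(z-c)/x$, tensored with $\cE^{1/x}$. The exponential factors are $1/x\pm2\sqrt{(z-c)/x}$, so this bundle is good, and $\cL^{>0}=\cL_{\{\cos\arg x\geq0\}}$. Therefore $\cH^1\Irr_D\cM_{\alpha,\beta}$ has class $[L_{c,\lambda}]+[L_{c,\mu}]$. Comparing $\cM_{\alpha,\beta}$ with $\cM_{\alpha+\beta,0}$ gives the claim.

\medskip
By the two claims, every element of the Grothendieck group is congruent to one of the form $n[\CC_Z]+\sum_c([L_{c,\lambda_c}]-[\CC_Z])$. If its rank is zero and its determinant is trivial, then $n=0$ and every $\lambda_c$ equals $1$.\qed

\section{Proof of Theorem \ref{th:crit}}
We keep the notation of Section \ref{sec:stokes}, and we can assume that $\Phi\neq\{0\}$. By Lemma \ref{lem:irr}, we have to compare $R\varpi_*\cL^{>0}$ with $R\varpi_*(\gr\cL)^{>0}$.

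The case of $\Irr^*_D$ reduces to this one. Indeed, grouping all factors outside $\Sigma^*$ together with $0$ turns $\cL$ into a Stokes-filtered local system $\cL'$ indexed by $\Sigma^*$, in a way compatible with grading. We have $(\cL^\vee)_{\prec0}=R\cHom(\cL'^{>0},\CC_Y)$. By Poincar\'e--Verdier duality, $(\Irr_D^*\cM)_{|Z}$ is then a shift of the dual of $R\varpi_*\cL'^{>0}$.

\subsection{Stokes filtrations on a circle}\label{ss:circle}
Let $\cL$ be a Stokes-filtered local system on one orbit $O$ of the flow. This is the situation of one complex variable. At every point of $O$ there is a \emph{canonical splitting} (see \cite{Mal83,Boa19}), whose construction we recall.

Pull $\cL$ back to $\RR$, the given point being $t=0$, and identify all its stalks. Let $k$ be the diameter of $\Phi$. For a child $\kappa$ of $\Phi$, set $\cL_{\leq\kappa}=\sum_{\varphi\in\kappa}\cL_{\leq\varphi}$. This is a Stokes filtration with the single level $k$. For small $\epsilon>0$, the order of any two children changes exactly once on $[-\epsilon,\pi/k-\epsilon]$, so this filtration splits there \cite[Lem.\,3.12]{Sab13}. The orders at the two ends are opposite, so the summands are necessarily
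\[
\cL_{\leq\kappa,-\epsilon}\cap\cL_{\leq\kappa,\pi/k-\epsilon}.
\]
They do not depend on $\epsilon$. Each of them is identified with $\gr_\kappa\cL$, which has a Stokes filtration indexed by $\kappa$, and one iterates.

The canonical splittings define an evaluation map
\begin{equation}\label{eq:ev}
H^0(O,\cL^{>0})\longrightarrow\bigoplus_{y\in O}\ \bigoplus_{\substack{\varphi\neq0\\ c_\varphi(y)\in\RR_{>0}}}\gr_\varphi\cL_y.
\end{equation}

\begin{lemma}\label{lem:ev}
The map \eqref{eq:ev} is bijective, and $H^1(O,\cL^{>0})=0$.
\end{lemma}

\begin{proof}
The sheaves $\cL^{>0}$ and $(\gr\cL)^{>0}$ are locally isomorphic, so they have the same Euler characteristic. The second one is the direct image of a local system on a disjoint union of closed intervals in $\Sigma_{|O}$, each of which contains exactly one point where $c_\varphi\in\RR_{>0}$. The Euler characteristic is thus the dimension of the target of \eqref{eq:ev}, and it is enough to prove injectivity.

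Let $\sigma\neq0$ be a section. If $\sigma_y\neq0$, write $\sigma_y=\sum\sigma_\varphi$ in a splitting at $y$, and let $\nu(y)$ be the lexicographic maximum of the pairs $(k_\varphi,\re c_\varphi(y))$ with $\sigma_\varphi\neq0$. On the factors $\varphi\not\leq_y0$, this pair is a nondecreasing function of $\varphi$ for the order $\leq_y$. So $\nu(y)$ does not depend on the splitting.

Let $k$ be the largest first coordinate of $\nu$ on $O$. Let $h(y)$ be the second coordinate of $\nu(y)$ if the first one is $k$, and set $h(y)=0$ at all other points. Near $y$, the function $h$ is the maximum of $0$ and of the functions $\re c_\varphi$ with $k_\varphi=k$ and $\sigma_\varphi\neq0$. Hence $h$ is continuous and not identically zero.

At a point $y$ where $h$ is maximal, use the canonical splitting. For some $\varphi$ with $\sigma_\varphi\neq0$, the function $t\mapsto\re(e^{-ikt}c_\varphi(y))$ has a positive local maximum at $t=0$. Then $c_\varphi(y)\in\RR_{>0}$, and the image of $\sigma$ is nonzero.
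\end{proof}

\subsection{Deformation of the leading parts}
\begin{lemma}\label{lem:def}
Let $c^s:Y'\to\cC$, $s\in[0,1]$, be a homotopy of $(\RR\times G)$-equivariant maps with $c^0=c$, and use it to order the fibres of $\Sigma\times[0,1]$. Then every Stokes-filtered local system $\cL$ on $Y\times\{0\}$ extends to $Y\times[0,1]$, and $Rq_*\cL^{>0}$ is a local system on $T\times[0,1]$.
\end{lemma}

\begin{proof}
The flow at time $2\pi$ on $Y'$ is an element $g\in G$. The maps $c^s$ take their values in the complex manifold $\cC'=\{a\in\cC\mid 2\pi\cdot a=ga\}$. For $a\in\cC'$ and $\varphi\in v$, let $a_v(\varphi)$ be the position of the child containing $\varphi$. We normalize these positions by $a_v(0)=0$ if $0\in v$, and by putting their barycentre at $0$ otherwise. The polar parts
\[
\varphi_a(x)=\sum_{v\ni\varphi}a_v(\varphi)x^{-k_v}
\]
form a good system along the smooth divisor $\cC'\times\{0\}$, with leading parts given by $a$.

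For such a holomorphic family, the Stokes-filtered local systems form a locally constant stack on $\cC'$, whose stalks are the categories of Stokes-filtered local systems on the circles (\cite[Th.\,4.13]{Moc11}, reviewed in the appendix of \cite{Sab17}). Moreover, the direct images of the sheaves $\cL^{>0}$ are local systems.

Locally on $T\times[0,1]$, our family of circles and orders is a pullback of this one. The sheaf of filtered morphisms between two objects commutes with restriction to a circle, as one sees in splittings. By compactness, a morphism on a circle thus extends uniquely to a germ along it. It follows that the stack of Stokes-filtered local systems on $T\times[0,1]$ is locally the pullback of the above stack. It is therefore locally constant, and both assertions follow.
\end{proof}

\subsection{The cyclic case}
Assume that $\Br(\Sigma,Z)$ is cyclic. We first deform $c$ to a map with values in a single orbit of $\RR$.

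Lift $c$ to a map $\wt c:\wt Y\to\wt\cC$ between universal coverings. It is equivariant for commuting actions of $\RR$ and $\pi_1(Y)$. Let $\tau:\wt\cC\to\RR$ be the mean, over all pairs $\varphi\neq\psi$, of continuous determinations of $-\arg(c_{\varphi-\psi})/k_{\varphi-\psi}$. Then $\tau(t\cdot a)=\tau(a)+t$, and each element of $\pi_1(Y)$ changes $\tau$ by a constant. This gives an equivariant decomposition
\[
\wt\cC=\RR\times\cT,\qquad\cT=\wt\cC/\RR.
\]
A closed orbit of the flow in $Y'$ defines a nontrivial element of $\Br(\Sigma,Z)$ which acts trivially on $\cT$. Since $\Br(\Sigma,Z)$ is cyclic, $\pi_1(Y)$ acts on $\cT$ through a finite group $H$.

The quotient $\Conf_v/\CC^*$ is a moduli space of pointed spheres. So $\cT$ is a bundle of real affine spaces over a product of Teichm\"uller spaces. The group $H$ acts affinely on the fibres, and acts on the base by mapping classes and permutations of the factors. It has a fixed point in the base, by the Nielsen realization theorem \cite{Ker83} applied to the stabilizers of the factors. Teichm\"uller geodesics contract the base equivariantly to this point. The affine bundle retracts linearly onto an equivariant section, obtained by averaging. Hence $\cT$ contracts equivariantly to a point.

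Composing $\wt c$ with this contraction gives a homotopy $c^s$ as in Lemma \ref{lem:def}. It is enough to prove that $Rq_*\cL^{>0}\simeq Rq_*(\gr\cL)^{>0}$, and by that lemma we may do so for $s=1$. We are thus reduced to the case where, locally on $Y$,
\[
c_\eta(y)=a_\eta e^{-ik_\eta\tau(y)}
\]
for all differences $\eta$, with constants $a_\eta$ and a single function $\tau$.

Let $A\subset Y$ be the closed set where $c_\varphi\in\RR_{>0}$ for some $\varphi\neq0$. Locally, it is a finite union of level sets of $\tau$. For fixed $t$, the order at $t\cdot y$ does not vary when $y$ moves in $A$. The subspaces $\cL_{\leq\varphi,t\cdot y}$, transported to $\cL_y$, are therefore locally constant along $A$, and so is the canonical splitting of Section \ref{ss:circle}.

Let $\cG$ be the local system on $A$ with stalks $\bigoplus_{c_\varphi(y)\in\RR_{>0}}\gr_\varphi\cL_y$, extended by zero. The canonical splitting defines a morphism of sheaves $\cL^{>0}\to\cG$. By Lemma \ref{lem:ev} and proper base change, it induces $Rq_*\cL^{>0}\simeq q_*\cG$. As $\cG$ is the same for $\cL$ and for $\gr\cL$, we obtain \eqref{eq:S}.

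\subsection{The non-cyclic case}
Assume that $\Br(\Sigma,Z)$ is not cyclic. It is enough to find, on a finite covering $Y''$ of $Y$, a Stokes-filtered local system such that
\begin{equation}\label{eq:goal}
\dim H^0(Y'',\cL^{>0})<\dim H^0(Y'',(\gr\cL)^{>0})<\infty.
\end{equation}
Indeed, the direct image to $Y$ commutes with $\gr$ and with $\cL\mapsto\cL^{>0}$. For the corresponding bundle $\cM$, the two sides of \eqref{eq:S} then have different hypercohomology in degree one.

Let $\omega_\eta:\pi_1(Y')\to\ZZ$ be the winding number of $c_\eta$. The flow shows that $\omega_\eta\neq0$ and that $c_\eta/|c_\eta|:Y'\to S^1$ is a fibration. A fibre therefore has finitely many components, and the fundamental group of each of them maps onto $\ker\omega_\eta$.

\subsubsection*{The case where the $\omega_\eta$ are not all proportional}
There are then distinct nonzero $\varphi,\psi\in\Phi$ such that $\omega_{\psi-\varphi}$ is not proportional to $\omega_\psi$. Start from the constant graded object $\CC e_\psi\oplus\CC e_\varphi$ on $Y''=Y'$. Cut it along the co-oriented hypersurface $\{c_{\psi-\varphi}\in\RR_{<0}\}$, on which $\psi\leq\varphi$, and reglue by $e_\psi\mapsto e_\psi$, $e_\varphi\mapsto e_\varphi+e_\psi$. We obtain a Stokes-filtered local system $\cL$. As a local system, it is an extension of $\CC e_\varphi$ by $\CC e_\psi$ with class $\pm\omega_{\psi-\varphi}$. This extension maps onto the exact sequence
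\[
0\longrightarrow\CC_{\{\re c_\psi\geq0\}}\longrightarrow\cL^{>0}\longrightarrow\CC_{\{\re c_\varphi\geq0\}}\longrightarrow0.
\]
The connecting map of the latter thus sends $1$ to the restriction of $\pm\omega_{\psi-\varphi}$ to $\{\re c_\psi\geq0\}$. This restriction is nonzero, because $\omega_{\psi-\varphi}$ does not vanish on $\ker\omega_\psi$. Hence \eqref{eq:goal} holds.

\subsubsection*{The case where the $\omega_\eta$ are all proportional}
We now use higher linking numbers, in the manner of Milnor \cite{Mil57}. Let $N$ be the common kernel of the $\omega_\eta$. Since $\pi_1(Y')/N$ is cyclic, there is a cluster $v$ with $c_{v*}(N)\neq1$. Choose one factor in each child of $v$, choosing $0$ if $0\in v$, and let $\varphi_1,\dots,\varphi_r$ be the nonzero ones.

Let $\Lambda$ be a component of $\{c_{\varphi_1}\in\RR_{>0}\}$, so that $\pi_1(\Lambda)$ maps onto $N$. If $2\pi d$ is a period of the flow on $Y'$, the flow defines a finite covering
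\[
Y''=\Lambda\times(\RR/2\pi d\ZZ)\longrightarrow Y'.
\]
We still denote the projection $Y''\to\Lambda$ by $q$. Let $a_i(\lambda)$ be the position of $\varphi_i$ in $c_v(\lambda)$, normalized as in the proof of Lemma \ref{lem:def}. Consider the fibration $P\to\Lambda$ with fibres $P_\lambda=\CC\smallsetminus\{a_1(\lambda),\dots,a_r(\lambda)\}$. It has a section $*$, which we take to be $0$ if $0\in v$, and a point far out on the negative real axis if $0\notin v$. It also has sections $a_i-\epsilon$, with $\epsilon$ a small positive function.

\smallskip
\emph{Step 1. There is a local system $W$ on $P$ which is constant along the sections $a_i-\epsilon$, and such that the local system $\lambda\mapsto H_1(P_\lambda,*;W)$ is not constant.}

The section $*$ gives $\pi_1(P)=F\rtimes\pi_1(\Lambda)$, where $F$ is free on lassos $x_1,\dots,x_r$ around the punctures. The section $a_i-\epsilon$ sends $\gamma\in\pi_1(\Lambda)$ to an element $l_i(\gamma)^{-1}\gamma$, with $l_i(\gamma)\in F$. This element commutes with $x_i$, so
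\[
\gamma(x_i)=l_i(\gamma)\,x_i\,l_i(\gamma)^{-1}.
\]
All winding numbers vanish on $\Lambda$, so $l_i(\gamma)\in[F,F]$. The $l_i(\gamma)$ are not all trivial. Indeed, a pure braid acting trivially on $F$ is a power of the full twist, and it is then trivial if its winding numbers vanish.

Let $n\geq2$ be the largest integer such that all the $l_i(\gamma)$ lie in the term $F_n$ of the lower central series. The map $F\to F/F_n$ extends to a homomorphism on $\pi_1(P)$ which is trivial on all our sections. Denote augmentation ideals by $\mathfrak a$, and let $W$ be the local system defined by the module $\CC[F/F_n]/\mathfrak a^{n+1}$. Then
\[
H_1(P_\lambda,*;W)=W\otimes_{\CC[F]}\mathfrak a=\bigoplus_iWe_i,\qquad e_i=1\otimes(x_i-1).
\]
Take $i$ and $\gamma$ such that $l=l_i(\gamma)\notin F_{n+1}$, and write $l-1=\sum_jb_j(x_j-1)$ in $\CC[F]$. The identity $\gamma(x_i)-1=l(x_i-1)+(1-\gamma(x_i))(l-1)$ gives
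\[
\gamma(e_i)=e_i+\sum_j(1-x_i)b_j\,e_j.
\]
Identify $\mathfrak a^n/\mathfrak a^{n+1}$, for the group $F$, with the noncommutative polynomials of degree $n$ in the $\xi_j=x_j-1$. For some $j$, the element $(1-x_i)b_j$ defines a nonzero such polynomial, all of whose words begin with $\xi_i$. On the other hand, the kernel of $\CC[F]/\mathfrak a^{n+1}\to W$ is spanned by $F_n-1$, so it consists of Lie polynomials of degree $n$. Order the letters so that $\xi_i$ is the largest. The smallest word of a nonzero homogeneous Lie polynomial is a Lyndon word \cite[Th.\,5.1]{Reu93}, and a Lyndon word of length $\geq2$ cannot begin with the largest letter. Hence $(1-x_i)b_j\neq0$ in $W$, and $\gamma(e_i)\neq e_i$.

\smallskip
\emph{Step 2. Construction of $\cL$.}

We take the topological Laplace transform of $W$ (compare \cite[Ch.\,XII]{Mal91}). Set $h_t(\zeta)=\re(e^{-ik_vt}\zeta)$ and
\[
\cL_{(\lambda,t)}=H_1\big(P_\lambda,\{h_t\ll0\};W\big).
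\]
Draw parallel half-lines from the $a_i$, in a generic direction along which $h_t$ decreases. The lassos around these half-lines decompose $\cL$ locally as a direct sum, whose term of index $i$ is the stalk of $W$ near $a_i$. A change of direction modifies a chain on the $i$th lasso by chains on lassos of index $j$ with $h_t(a_j)<h_t(a_i)$, that is, with $\varphi_j<\varphi_i$. These decompositions are therefore the splittings of a Stokes filtration. The restriction of $\gr_{\varphi_i}\cL$ to $\Lambda\times\{0\}$ is that of $W$ to the section $a_i-\epsilon$, which is constant.

Each $\arg c_{\varphi_i}$ has a continuous determination on $\Lambda$. The components of $\{\re c_{\varphi_i}\geq0\}$ are thus bundles of intervals over $\Lambda$, and $q_*(\gr\cL)^{>0}$ is constant. By Lemmas \ref{lem:ev} and \ref{lem:def}, $q_*\cL^{>0}$ is a local system of the same rank. In view of Step 1, \eqref{eq:goal} will follow if we embed $H_1(P_\lambda,*;W)$ in it.

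If $0\notin v$, all the $\varphi_i$ have the same leading part. Then $\cL^{>0}$ is the restriction of $\cL$ to the product of $\Lambda$ with a union of closed intervals, one of which contains $t=0$. So $\cL_{|t=0}=H_1(P_\lambda,*;W)$ is a direct summand of $q_*\cL^{>0}$.

If $0\in v$, then $\cL_{\leq0}$ is spanned by the lassos with $h_t(a_i)<0$, so that
\[
\cL^{>0}_{(\lambda,t)}=H_1\big(P_\lambda,P_\lambda\cap\{h_t<0\};W\big).
\]
Moving $*=0$ slightly into the half-plane $h_t<0$ maps $H_1(P_\lambda,*;W)$ to this space, and defines a morphism to $q_*\cL^{>0}$. Decompose $H_1(P_\lambda,*;W)$ by means of radial lassos from $0$, with small detours if some punctures are aligned. The kernel at $t$ is the sum of the terms with $h_t(a_i)<0$. These kernels have zero intersection as $t$ varies, so the morphism is injective. This ends the proof of Theorem \ref{th:crit}.\qed

\begin{remark}
Teyssier's original question, recalled in \cite[\S1.1 of the arXiv version]{Tey23}, is whether $\dim(\cH^1\Sol\cEnd\,\cN)_0$ is a formal invariant of a good bundle $\cN$ on $(\CC^2,\{xy=0\})$. It is not. Take $\cN=\cM\oplus\cO(*D)$, with $\cM$ as in Example \ref{ex}. The summand $\cEnd\,\cM$ has exponential factors $0,\pm w$, so by Theorem \ref{th:crit} it contributes the same dimension as its split model. By the computation of the example and duality, each of $\cM$ and $\cM^\vee$ contributes $1$, instead of $2$ for the split model.
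\end{remark}

\appendix
\section{Twisted forms of a sheaf in \texorpdfstring{$K$}{K}-theory}
Let $Y$ be a compact metrizable space of finite dimension and let $\cA$ be a sheaf of $\CC$-algebras on $Y$. We denote by $\sD(\cA)$ the unbounded derived $\infty$-category of right $\cA$-modules. We use the following results of Efimov \cite[Introduction and Th.\,6.11]{Efi24}.
\begin{itemize}
\item Nonconnective $K$-theory extends to dualizable stable $\infty$-categories. It is functorial for \emph{strongly continuous} functors, that is, functors having a right adjoint which preserves colimits. Such functors preserve compact objects. A compact object has a class in $K_0$, which is additive in triangles.
\item The category $\sD(\cA)$ is dualizable, and its $K$-theory is naturally equivalent to $\Gamma(Y,\mathcal K_\cA)$, where $\mathcal K_\cA$ is the sheaf of spectra associated with $U\mapsto K(\cA(U))$. The stalks of this sheaf are the $K(\cA_y)$.
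\end{itemize}
Since $Y$ is compact, locally free modules of finite rank are compact objects. For a finite polyhedron $B$ one gets $K_0(\sD(\CC_B))=K^0_\CC(B)$. The class of a local system is the usual one, by naturality with respect to restriction to the closed simplices of $B$.

\begin{lemma}\label{lem:twist}
Let $f:Y\to B$ be a continuous map, $\cA\to\ov\cA$ a morphism of sheaves of $\CC$-algebras, $\cP$ a right $\cA$-module and $\cF$ a left $\cA$-module. Assume the following.
\begin{enumerate}
\item[(a)] For every $y$, the map $K(\cA_y)\to K(\ov\cA_y)$ is an equivalence.
\item[(b)] The module $\cP$ is locally free of rank one, and $\cP\otimes_\cA\ov\cA\simeq\ov\cA$.
\item[(c)] Near each point, $\cF$ is a finite direct sum of sheaves of vector spaces, each of which has the following form: there is a chart $\Omega\times B'$ in which $f$ is the projection to an open subset $B'\subset B$, with $\Omega$ open in some $[0,\infty)^a\times\RR^b$, and the summand is the pullback of an $\RR$-constructible sheaf on $\Omega$. The chart may depend on the summand.
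\end{enumerate}
Then $Rf_*\cF$ and $Rf_*(\cP\otimes_\cA\cF)$ are compact objects of $\sD(\CC_B)$ with the same class in $K^0_\CC(B)$.
\end{lemma}

\begin{proof}
As $Y$ has finite dimension, an equivalence of sheaves of spectra can be checked on stalks. By (a), extension of scalars thus induces an isomorphism $K_0(\sD(\cA))\simeq K_0(\sD(\ov\cA))$. By (b), we get $[\cP]=[\cA]$ in $K_0(\sD(\cA))$. It remains to show that the functor
\[
\sD(\cA)\longrightarrow\sD(\CC_B),\qquad\mathcal Q\longmapsto Rf_*(\mathcal Q\otimes^L_\cA\cF),
\]
is strongly continuous. Since $f$ is proper, its right adjoint is $\cG\mapsto R\cHom_\CC(\cF,f^!\cG)$.

Whether this exact functor preserves direct sums can be checked locally on $Y$, after forgetting the action of $\cA$, and for each summand of $\cF$ separately. We can therefore work in a chart $\Omega\times B'$, with $\cF$ the pullback of a constructible sheaf $\cF_0$ on $\Omega$. By \cite[Prop.\,3.4.4]{KS90},
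\[
R\cHom_\CC(\cF,f^!\cG)\simeq\mathbb D\cF_0\boxtimes\cG
\]
when $\cG$ is bounded below, $\mathbb D$ being Verdier duality. The formula extends to all $\cG$ by passing to the limit over the truncations $\tau_{\geq-n}\cG$, because the spaces have finite dimension. Its right-hand side preserves direct sums.
\end{proof}

\end{document}
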